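# Optimal codes of pairs of subsets: exact values and a parity obstruction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *block* is an unordered pair $\{A,B\}$ of disjoint $k$-sets. The transportation distance between two blocks is
$$\min\{|A\setminus A'|+|B\setminus B'|,\ |A\setminus B'|+|B\setminus A'|\}.$$
A *code* is a family of blocks with pairwise distances at least $d$, and $C(n,k,d)$ is the largest size of a code on $[n]$. The cases $d=1$ and $d=2k$ are trivial, so fix $2\le d\le 2k-1$. Write $(x)_j$ for the falling factorial and put
$$t=2k-d+1,\qquad u=\lfloor t/2\rfloor,\qquad v=\lceil t/2\rceil,\qquad K=(k)_u(k)_v .$$

**Previous results.** Brightwell and Katona [3] proved
$$C(n,k,d)\le \frac{(n)_t}{2K}.\tag{1}$$
Bollobás, Füredi, Kantor, Katona and Leader [2] proved that (1) is sharp up to $o(n^t)$. They conjectured that, for all $k$ and $d$, equality holds for infinitely many $n$. They verified this for $d=2$ and for $(k,d)=(2,3),(3,5)$.

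Chee, Kiah, Zhang and Zhang [5] settled the case $k=2$. They also found $C(n,k,2k-1)$ for large $n$ when $k\mid n$, or when $k\mid n-1$ and $2k^2\mid n(n-1)$. I know of no previous exact result for large $n$ with $3\le d\le 2k-2$. Wang, Li and Shi [10] recently solved the analogous equality problem for $q$-ary constant-weight codes of odd distance, where the standard divisibility conditions suffice.

**New results.** We determine exactly which large $n$ give equality in (1). Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. Put
$$\mathcal T=\{(i,j):0\le i,j\le v,\ i+j\le t\},\qquad \lambda_{ij}=\frac{(n-i-j)_{t-i-j}\,(k)_i(k)_j}{K}.$$

**Theorem 1.** For $n\ge n_0(k)$, equality holds in (1) if and only if

* (a) $\lambda_{ij}$ is an integer for every $(i,j)\in\mathcal T$, and
* (b) $\binom n{2i}\lambda_{ii}$ is even for every $0\le i\le u$ with $\nu(i)>\nu(k)$.

Both conditions hold when $n\equiv t-1\pmod{2K\,t!}$. Hence the conjecture of [2] is true for all $k$ and $d$.

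Condition (a) and the case $i=0$ of (b) are the standard divisibility conditions. The rest of (b) is a further obstruction, of van Kampen type. For $k=d=3$, the standard conditions say that $n\equiv3\pmod{12}$ or $n\equiv 11\pmod{36}$. However, for large $n$,
$$C(n,3,3)=(n)_4/72\iff n\equiv 3\pmod{24}\ \text{ or }\ n\equiv 11\pmod{72}.$$

For all $n$, we determine the second-order term. Let $a=k-v+1=\lfloor\frac{d+1}2\rfloor$ and $b=k-u+1=\lceil\frac{d+1}2\rceil$.

**Theorem 2.** Let $r$ be the larger of the remainders of $n-t+1$ modulo $a$ and modulo $b$. Then
$$0\le \frac{(n)_{t-1}(n-t+1-r)}{2K}-C(n,k,d)=O(n^{t-2}).$$

The order of the error cannot be improved in general. For $d=2k-1$ we also settle every residue class.

**Theorem 3.** Write $n\lfloor (n-1)/k\rfloor=2kC^*+e$ with $0\le e<2k$. For large $n$, we have $C(n,k,2k-1)=C^*-1$ if $k\mid n-1$ and $1\le e\le k$, and $C(n,k,2k-1)=C^*$ otherwise.

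**Tools.** For a function $H$ on $l$-sets, put $\deg_H(S)=\sum_{T\supseteq S}H(T)$. We identify an $l$-graph with its indicator function. *Codegrees* are degrees of $(l-1)$-sets. A subset of a partitioned set is *transversal* if it meets each part at most once. We use two decomposition theorems.

**Theorem A** (Glock, Kühn, Lo and Osthus [6, Theorem 1.1]). For each nonempty $l$-graph $F$ there is $\gamma>0$ such that the following holds for large $n$. Let $G$ be an $l$-graph on $n$ vertices with all codegrees at least $(1-\gamma)n$. Suppose that for each $0\le j<l$, the gcd of the degrees of $j$-sets in $F$ divides the degree of every $j$-set in $G$. Then $G$ decomposes into copies of $F$.

In particular, the complete $l$-graph $K_n^l$ decomposes into copies of $F$ for all large $n$ in some residue class.

**Theorem B** (Keevash [9, Theorem 1.7], special case). Given $2k>t$ and $\eta>0$, there are $\varepsilon>0$ and $h$ such that the following holds for large $m$. Let $G$ be a $2k$-partite $t$-graph with parts of size $m$, and let $\delta\ge\eta$. Suppose that any $l\le h$ distinct transversal $(t-1)$-sets missing a given part have $(1\pm\varepsilon)\delta^lm$ common neighbours in that part, and exactly $\delta m$ if $l=1$. Then $G$ decomposes into copies of $K_{2k}^t$.

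Theorem B is used only for Theorem 2.

## 2. Good hypergraphs and the parity obstruction

A *split* of a $t$-set is an unordered partition into two parts, one possibly empty. It is *balanced* if the parts have sizes $u$ and $v$. A block $\{A,B\}$ *covers* the split $\{A\cap T,B\cap T\}$ of each $t$-set $T\subseteq A\cup B$. As observed in [2], a family of blocks is a code exactly when no split is covered twice.

Let $\sigma$ be the number of balanced splits of a $t$-set. Each block covers $2K\sigma/t!$ balanced splits. This proves (1), with equality exactly when all balanced splits are covered.

A code *lives on* a $t$-graph $G$ if it covers only splits of edges of $G$. Call $G$ *good* if some code living on $G$ covers every balanced split of every edge. An edge-disjoint union of good $t$-graphs is good.

A *pair* $(I,J)$ will mean an ordered pair of disjoint sets. Its *type* is $(|I|,|J|)$. For a pair of type $(i,j)\in\mathcal T$, define
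$$y_G(I,J)=\deg_G(I\cup J)\frac{(t-i-j)!\,(k)_i(k)_j}{K},\qquad c_{ij}=\frac{|G|\,t!}{K}\cdot\frac{(k)_i(k)_j}{(i+j)!}.$$
Call $G$ *admissible* if $y_G$ is integer-valued and $c_{ii}$ is even whenever $0\le i\le u$ and $\nu(i)>\nu(k)$.

For $G=K_n^t$ we have $y_G=\lambda_{ij}$ and $c_{ij}=\binom n{i+j}\lambda_{ij}$. So Theorem 1 is a special case of the following.

**Theorem 4.** There is $\gamma>0$ such that, for large $n$, a $t$-graph on $[n]$ with all codegrees at least $(1-\gamma)n$ is good if and only if it is admissible.

Reading $I\cup J$ in increasing order, and writing $\mathsf A$ for points of $I$ and $\mathsf B$ for points of $J$, gives the *word* of $(I,J)$. The type of a word is the type of such a pair. Let $\overline W$ be $W$ with the two letters exchanged, and let $\binom Ww$ count the occurrences of $w$ as a subsequence of $W$.

For a function $y$ on pairs, let $y\langle w\rangle$ be its sum over the pairs with word $w$. Thus $y_G\langle w\rangle=c_{ij}$ for every word $w$ of type $(i,j)$.

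**Lemma 5.** If $0<i\le k$ and $\nu(i)>\nu(k)$, there is a set $\mathcal W$ of words of type $(i,i)$, of odd size, such that
$$\sum_{w\in\mathcal W}\left(\binom Ww+\binom{\overline W}w\right)$$
is even for every word $W$ of type $(k,k)$.

*Proof.* We use induction on $\nu(k)$.

Suppose $k$ is odd, so $i$ is even. Take $\mathcal W=\{(\mathsf{AB})^i\}$. Count the ways to choose an occurrence of $(\mathsf{AB})^{i-1}\mathsf A$ in $W$ together with one further $\mathsf B$. The count is a multiple of $k-i+1$, so it is even. Each occurrence of $(\mathsf{AB})^i$ or $(\mathsf{BA})^i$ arises once. Every other resulting subsequence has two consecutive $\mathsf B$'s and arises twice. This proves the claim for odd $k$.

Suppose $k$ is even. Let $\phi$ be the operation that keeps only the 2nd, 4th, $\dots$ occurrences of each letter. For $w'$ of type $(i/2,i/2)$, let $\phi^{-1}(w')$ be its set of preimages of type $(i,i)$.

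This set has odd size. Indeed, cut a word into consecutive pieces of length two, and reverse the first piece that contains both letters. Both letters of that piece are discarded by $\phi$. This pairs off all of $\phi^{-1}(w')$ except the word obtained by doubling each letter of $w'$.

Moreover,
$$\sum_{w\in\phi^{-1}(w')}\binom Ww\equiv\binom{\phi(W)}{w'}\pmod 2 .$$
To see this, first choose the letters of the subsequence that $\phi$ will keep. If the kept $\mathsf A$'s are numbers $p_1<p_2<\cdots$ among the $\mathsf A$'s of $W$, the other $\mathsf A$'s can be chosen in $\prod_l(p_l-p_{l-1}-1)$ ways, where $p_0=0$. This is odd exactly when all $p_l$ are even. The same holds for $\mathsf B$.

Now take $\mathcal W$ to be the preimage of the set given by induction for $k/2$ and $i/2$. ∎

**Necessity in Theorem 4.** Take a code showing that $G$ is good, and order each block in both ways. Let $(I,J)$ have type $(i,j)\le(u,v)$, and let $x$ be the number of ordered blocks $(A,B)$ with $I\subseteq A$ and $J\subseteq B$. Counting extensions of $(I,J)$ to type $(u,v)$ gives
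$$x\binom{k-i}{u-i}\binom{k-j}{v-j}=\deg_G(I\cup J)\binom{t-i-j}{u-i}.$$
So $x=y_G(I,J)$. By symmetry this holds for all types in $\mathcal T$.

Thus $y_G$ is integer-valued, and $c_{00}$ is twice the size of the code. Summing Lemma 5 over the blocks shows that $|\mathcal W|c_{ii}$ is even for each of the other relevant $i$. ∎

## 3. Signed solutions

We next show that every large admissible $G$ has a solution with integer weights, possibly negative, on the blocks. Octahedra are the classical tool for such problems [7, 9]. Here they handle ordered blocks, and a separate parity argument is needed for unordered blocks.

### 3.1 Ordered blocks

A function $z$ on $l$-sets, with values in $\mathbb Z$ or $\mathbb Z_Q$, is *null* if $\deg_z(S)=0$ whenever $|S|<l$.

Given distinct points $x_1,x_1',\dots,x_l,x_l'$, a *face* is a set containing one point from each $\{x_j,x'_j\}$. The corresponding *octahedron* has value $(-1)^{\#\text{primed points}}$ on faces and $0$ elsewhere. It is null. The following lemma is classical; see [7].

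**Lemma 6.** If $\{x_1<\dots<x_l\}\subseteq[n]$ is the colex-largest set in the support of a null function $z$, then $x_j\ge2j$ for all $j$. Every null function is an integer combination of octahedra.

*Proof.* The function $z'(S)=z(S\cup\{x_{j+1},\dots,x_l\})$ on $j$-sets is null and is supported on subsets of $[x_j]$. Put $S_0=\{x_1,\dots,x_j\}$. If $x_j<2j$, inclusion–exclusion gives the contradiction
$$z'(S_0)=\sum_{V\subseteq[x_j]\setminus S_0}(-1)^{|V|}\deg_{z'}(V)=0 .$$
Since $x_j\ge 2j$, we can successively choose $x'_j<x_j$ with all $2l$ points distinct. Subtracting a multiple of this octahedron lowers the largest set of the support. Repeat. ∎

Fix $k_1,k_2$ and a down-set of types $\mathcal E\subseteq[0,k_1]\times[0,k_2]$. A *system* on $X$ is an integer function $y$ on the pairs in $X$ with type in $\mathcal E$ such that
$$\sum_x y(I+x,J)=(k_1-|I|)\,y(I,J),\qquad \sum_x y(I,J+x)=(k_2-|J|)\,y(I,J).\tag2$$
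Here $x$ ranges over $X\setminus(I\cup J)$, and each equation is required whenever its types lie in $\mathcal E$. For $(A,B)$ of type $(k_1,k_2)$, let $[A,B]$ be the indicator of "$I\subseteq A$ and $J\subseteq B$". It is a system.

**Lemma 7.** If $|X|$ is large, the systems $[A,B]$ generate the group of all systems on $X$.

*Proof.* Represent a function on pairs of type $(i,j)$ by the polynomial $\sum y(I,J)\prod_{x\in I}\alpha_x\prod_{x\in J}\beta_x$. Call it null if all the sums $\sum_xy(I'+x,J)$ and $\sum_xy(I,J'+x)$ vanish. We claim that, for large $|X|$, every null function is an integer combination of octahedra
$$\prod_{l\le i}(\alpha_{x_l}-\alpha_{x'_l})\prod_{i<l\le i+j}(\beta_{x_l}-\beta_{x'_l})$$
on $2(i+j)$ distinct points.

We use induction on $i+j$, the case $i+j=0$ being trivial. For a point $z$, the coefficients of $\alpha_z$ and $\beta_z$ are null, so they are combinations of octahedra on $X-z$. Multiply each of these octahedra by $\alpha_z-\alpha_{z^*}$ or $\beta_z-\beta_{z^*}$ respectively, where $z^*\ne z$ is a point it does not use, and subtract. This removes $z$ from the support. Repeating within the remaining points, we may assume that $y$ is supported on a set $Z$ of bounded size.

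Choose a disjoint copy $Z'=\{z':z\in Z\}$ in $X$. For each $z\in Z$ in turn, replace $\alpha_z$ by $\alpha_{z'}$. This changes $y$ by $(\alpha_{z'}-\alpha_z)y_1$, where $y_1$ is null on $X\setminus\{z,z'\}$. By induction, the change is a combination of octahedra.

We end with a function on $\binom{Z'}i\times\binom Zj$ that is null in each variable. Write it as $\sum_l e_l(I)y_l(J)$, where the $e_l$ form a $\mathbb Z$-basis of the null functions on $\binom{Z'}i$. By independence, each $y_l$ is null. Lemma 6 now proves the claim.

Now let $y\neq0$ be a system, and choose a type $(i,j)$ on which it is nonzero, with $i+j$ minimal. By (2), its restriction to this type is null. Given an octahedron $O$ of this type, choose a pair $(A_0,B_0)$ of type $(k_1-i,k_2-j)$ avoiding its points. The system
$$\sum_{I,J} O(I,J)\,[I\cup A_0,J\cup B_0]$$
equals $O$ on type $(i,j)$. By cancellation, it vanishes on every type $(i',j')$ with $i'<i$ or $j'<j$. So we can clear the types one at a time, in order of increasing $i+j$. ∎

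### 3.2 Unordered blocks

From now on, systems have parameters $k_1=k_2=k$ and $\mathcal E=\mathcal T$ unless stated otherwise. Put $(\tau y)(I,J)=y(J,I)$. Let $\Lambda$ be the group generated by the systems $[A,B]+[B,A]$. If $y\in\Lambda$, there are integer weights on blocks such that each balanced split $\{I,J\}$ is covered with total weight $y(I,J)$.

Let $M=\binom{2k}k$, which is even. For an integer function $g$ on words with type in $\mathcal T$, put $F_g(W)=\sum_wg(w)\binom Ww$.

**Lemma 8.** Let $n$ be large, and let $y=\tau y$ be a system on $[n]$ that is not in $\Lambda$. Then there is $g$ such that $\sum_wg(w)y\langle w\rangle$ is odd and $F_g(W)\equiv F_g(\overline W)\pmod M$ for all $W$ of type $(k,k)$.

*Proof.* Let $\mathcal S$ be the group of systems. Lemma 7 gives $\Lambda=(1+\tau)\mathcal S$, so $2y\in\Lambda\setminus2\Lambda$. Since $\Lambda$ is free abelian, some homomorphism $\psi:\Lambda\to\mathbb Z$ is odd at $2y$. Then $f(x)=\psi(x+\tau x)$ is a $\tau$-invariant homomorphism $\mathcal S\to\mathbb Z$ with $f(y)$ odd.

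The group $\mathcal S$ is defined by homogeneous linear equations, so it is a direct summand of the group of all integer functions. Hence $f(x)=\sum f_{I,J}\,x(I,J)$ with integer coefficients. By Ramsey's theorem, there is $Z\subseteq[n]$ of any prescribed constant size on which $f_{I,J}$ modulo $M$ depends only on the word $w$ of $(I,J)$. Say $f_{I,J}\equiv g(w)$, and put $f_0(x)=\sum_wg(w)x\langle w\rangle$.

Given $W$, choose $(A,B)$ in $Z$ with word $W$. Then
$$F_g(W)\equiv f([A,B])=f([B,A])\equiv F_g(\overline W)\pmod M .$$
Since $f_0([A,B])=F_g(W)$ for every pair $(A,B)$ with word $W$, it follows that $f_0$ is even on $\Lambda$. So is $f$.

Finally, $y$ is congruent modulo $\Lambda$ to a system $y'$ supported on $Z$. Indeed, suppose $y$ is supported on $X\supsetneq Z$, and take $z\in X\setminus Z$. The function $(I,J)\mapsto y(I+z,J)$ is a system on $X-z$ with parameters $k-1$, $k$ and $\{(i,j):(i+1,j)\in\mathcal T\}$. If $Z$ is large enough, Lemma 7 writes it as $\sum \omega_{A,B}[A,B]$. Subtracting
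$$\sum\omega_{A,B}\bigl([A+z,B]+[B,A+z]\bigr)$$
from $y$ preserves symmetry and removes $z$ from the support. Repeat.

Modulo $2$ we now have $f_0(y)\equiv f_0(y')\equiv f(y')\equiv f(y)\equiv1$. ∎

The next lemma shows that Lemma 5 accounts for all parity obstructions to $y_G$. For the induction, we allow the bounds $v\le k$ and $t$ defining $\mathcal T$ to be arbitrary nonnegative reals.

**Lemma 9.** For $c\in\mathbb Q$, put
$$c_{ij}=c\,\frac{(k)_i(k)_j}{(i+j)!},\qquad e_{ij}=c\,\frac{(k-1)_i(k)_j}{(i+j)!}.$$
Suppose $\nu(c_{ij})\ge0$ on $\mathcal T$, and $\nu(c_{ii})\ge1$ whenever $(i,i)\in\mathcal T$ and $\nu(i)>\nu(k)$. Then $\nu(e_{ij})\ge1$ on $\mathcal T$.

*Proof.* Suppose $k$ is odd. Since $e_{ij}=(k-i)c_{ij}/k$, it suffices to show that $\nu(c_{ij})\ge1$ for even $i$. The identity $(i+j)c_{ij}=(k-j+1)c_{i,j-1}$ reduces this to the case where $j$ is also even. If $i=j$, use the hypothesis. Otherwise we may assume $i<j$ by symmetry. Then $(i+1,j-1)\in\mathcal T$ and
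$$(k-i)c_{ij}=(k-j+1)c_{i+1,j-1},$$
where $k-i$ is odd and $k-j+1$ is even.

Suppose $k=2k'$. Define $c'_{ij}$, $e'_{ij}$ and $\mathcal T'$ using $c$, $k'$, $v/2$ and $t/2$. Keeping only the even factors in each product gives $\nu(c'_{ij})=\nu(c_{2i,2j})$. By induction, $\nu(e'_{ij})\ge1$ on $\mathcal T'$.

For $(i,j)\in\mathcal T$, put $i'=\lfloor i/2\rfloor$ and $j'=\lfloor j/2\rfloor$, so that $(i',j')\in\mathcal T'$. Keeping only even factors again gives
$$\nu(e_{ij})=\begin{cases}\nu(e'_{i'j'})&j\text{ even},\\ \nu(e'_{i'j'})+1+\nu(k'-j')&i\text{ even},\ j\text{ odd},\\ \nu(e'_{i',j'+1})&i,j\text{ odd}.\end{cases}$$
Only the last case needs comment. If $i'=j'$, use $e'_{i',i'+1}=e'_{i'i'}(k'-i')/(2i'+1)$. If $i'\ne j'$, then $e'_{i',j'+1}=e'_{j',i'+1}$, and one of these two index pairs lies in $\mathcal T'$. ∎

**Proposition 10.** If $n$ is large and $G$ is an admissible $t$-graph on $[n]$, then $y_G\in\Lambda$.

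*Proof.* Since $\sum_x\deg_G(S+x)=(t-|S|)\deg_G(S)$, the function $y_G$ is a symmetric system. Suppose $y_G\notin\Lambda$, and take $g$ from Lemma 8.

Let $W$ and $W'$ be uniformly random words of types $(k,k)$ and $(k-1,k)$. For $w$ of type $(i,j)$, and with $c=c_{00}$ in Lemma 9,
$$c_{00}\,\mathbb E\binom Ww=c_{ij},\qquad c_{00}\,\mathbb E\binom {W'}w=e_{ij}.$$
Hence $c_{00}\mathbb EF_g(W)=\sum_w g(w)y_G\langle w\rangle$ is odd.

There are $M$ words of type $(k,k)$. Pairing each $W$ with $\overline W$ shows that $\mathbb EF_g(W)-\mathbb EF_g(\mathsf AW')$ is an integer. Since $c_{00}$ is even, $c_{00}\mathbb EF_g(\mathsf AW')$ is odd too.

However, $\binom{\mathsf AW'}w$ equals $\binom{W'}w$, plus $\binom{W'}{w'}$ if $w=\mathsf Aw'$. So $c_{00}\mathbb EF_g(\mathsf AW')$ is an integer combination of the $e_{ij}$ with $(i,j)\in\mathcal T$. This contradicts Lemma 9, which applies because the $c_{ij}=y_G\langle w\rangle$ are integers and $G$ is admissible. ∎

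## 4. From signed solutions to codes

We regard $X\times[m]$ as partitioned into the sets $\{x\}\times[m]$. A transversal set lies *over* its projection to $X$.

**Lemma 11.** Let $|X|\ge2k$ and $Q\ge1$. Let $H$ be an integer function on the $t$-subsets of $X$, and let $\ell\ge0$ be an integer function on their balanced splits. Suppose some integer weighting $\omega$ of the blocks covers each balanced split $P$ of each $T$ with total weight $H(T)-\ell(P)$.

Then for some $m$ there are a nonempty $t$-graph $R$ on $X\times[m]$, with transversal edges, and a code living on $R$, such that:

1. $\deg_R(S)\equiv\deg_H(S_0)\pmod Q$ whenever $S$ lies over $S_0$ and $|S|<t$;
2. exactly $m^{t-1}\sum_P\ell(P)$ balanced splits of edges of $R$ are uncovered.

*Proof.* Let $p\equiv1\pmod Q$ be a prime that is large in terms of all the data. Put $q=p$ if $\ell=0$, and $q=p^2$ otherwise.

A split with part sizes $i,j\le k$ is covered by $(|X|-t)_{2k-t}/((k-i)!(k-j)!)$ blocks. Let $\rho$ be this number for balanced splits. For unbalanced splits it is strictly smaller.

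Choose a multiple $s$ of $Q$ with $q/(3\rho)\le s\le q/(2\rho)$. Put $\omega'=\omega+s$ and $h_T=H(T)+\rho s$. Then $\omega'\ge q/(4\rho)$ and $h_T\le q$. Under $\omega'$, a balanced split $P$ of $T$ has weight $h_T-\ell(P)$, and an unbalanced split has weight at most $h_T$.

We can therefore choose sets $\Omega_T\subseteq[q]$ of size $h_T$, and subsets $\Omega_{T,\beta}\subseteq\Omega_T$ of size $\omega'(\beta)$ for the blocks $\beta$ whose union contains $T$, so that blocks inducing the same split of $T$ receive disjoint subsets.

Below we choose a power $m$ of $p$ and functions $f_T:[m]^T\to[q]$ that take each value equally often on every axis-parallel line. Identify $[m]^T$ with the sets over $T$. Define:

* $R$, consisting of the sets $z$ over any $T$ with $f_T(z)\in\Omega_T$;
* $G_\beta$, consisting of the sets $z$ over any $T\subseteq\bigcup\beta$ with $f_T(z)\in\Omega_{T,\beta}$.

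Property 1 holds because $\deg_R(S)=q^{-1}m^{t-|S|}\sum_{T\supseteq S_0}h_T$.

Suppose each $G_\beta$ decomposes into copies of $K_{2k}^t$. Divide each copy into two $k$-sets according to $\beta$. By the disjointness of the sets $\Omega_{T,\beta}$, the resulting blocks cover no split twice, and property 2 holds. It remains to choose the $f_T$ so that these decompositions exist.

*Case $\ell=0$.* We adapt the block-spreading method of Wilson [11] and Blanchard [1]. Identify $[q]$ with $\mathbb F_p$ and $[m]$ with an extension field $\mathbb F$. For distinct $\xi_x\in\mathbb F$, $x\in X$, put
$$f_T(z)=\operatorname{Tr}_{\mathbb F/\mathbb F_p}\sum_{x\in T}\frac{z_x}{\prod_{x'\in T-x}(\xi_x-\xi_{x'})}.$$
For fixed $x$, the rational functions $\prod_{x'\in T-x}(\xi_x-\xi_{x'})^{-1}$ with $T\ni x$ are distinct monomials in algebraically independent quantities. If $\mathbb F$ is large, we can thus choose the $\xi_x$ so that none of their finitely many nontrivial $\mathbb F_p$-combinations vanishes, for any $x$. The trace form is nondegenerate, so the $f_T$ are then linearly independent functionals on $\mathbb F^X$.

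Fix $\beta$. By independence, there are vectors $z^1,\dots,z^{\omega'(\beta)}$ such that the values $f_T(z^j)$ enumerate $\Omega_{T,\beta}$ for every $T\subseteq\bigcup\beta$. Take the sets
$$\{(x,\,z^j_x+g(\xi_x)):x\in\textstyle\bigcup\beta\}$$
for all $j$ and all polynomials $g$ of degree less than $t$ whose coefficient in degree $t-1$ has trace zero. By Lagrange interpolation, that trace equals $f_T((g(\xi_x))_{x\in T})$, and each edge of $G_\beta$ lies in exactly one of these sets. So they form the required decomposition.

*Case $\ell\ne0$.* Take $m=q$ and identify $[m]$ with $\mathbb F_p^2$. Choose independent uniform $\theta_l(x)\in\mathbb F_p^*$ for $l\in[t]$ and $x\in\mathbb F_p^t$. Put
$$f\bigl((x_1,y_1),\dots,(x_t,y_t)\bigr)=\Bigl(\sum_l x_l,\ \sum_l\theta_l(x)y_l\Bigr).$$
This is a bijection on every axis-parallel line.

Consider two distinct parallel lines, say in direction $t$, and fix $x_t$. With probability at least $1-1/(p-1)$, the values of $f$ on the two lines agree for at most one $y_t$. Indeed, if their vectors $x,x'$ differ, it suffices that $\theta_t(x)\ne\theta_t(x')$. If $x=x'$, it suffices that $\sum_{l<t}\theta_l(x)(y_l-y'_l)\ne0$.

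These events are independent for different $x_t$, so at least $j$ of them fail with probability at most $2^j/j!$. Taking $j=\lceil\sqrt p\rceil$ and a union bound, we can fix $f$ so that any two distinct parallel lines agree in $o(m)$ positions.

Put $f_T=\pi_T\circ f$, where the $\pi_T$ are independent uniform permutations of $[m]$. Then $G_\beta$ satisfies the exact degree condition of Theorem B, with $\delta=\omega'(\beta)/m\ge1/(4\rho)$.

Take $l\le h$ distinct transversal $(t-1)$-sets $S_1,\dots,S_l$ in its vertex set, all missing one part. For all but $o(m)$ points $z$ of that part, those sets $S_j+z$ that lie over the same $T$ have distinct $f$-values. So the expected number of common neighbours is $(1+o(1))\delta^lm$. A transposition in one $\pi_T$ changes this number by at most $2h$. By Azuma's inequality and a union bound, some choice of the $\pi_T$ makes every $G_\beta$ satisfy the hypotheses of Theorem B. ∎

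**Sufficiency in Theorem 4.** For $0\le l<t$, let $g_l$ be the gcd of the degrees of all $l$-sets in all good $t$-graphs. Lemma 11 with $H=\ell=\omega=0$ gives a nonempty good $t$-graph, so $g_l\ge1$.

Choose finitely many good $t$-graphs $F_j$ that together attain all these gcds, and let $F$ be their vertex-disjoint union. Then $F$ is good, and for $1\le l<t$ the gcd of its degrees of $l$-sets is $g_l$. Choose $\gamma$ small and $n$ large in terms of $F$.

Let $G$ be admissible. By Proposition 10, we may apply Lemma 11 with $H=G$, $\ell=0$ and $Q=\prod_l g_l$. The resulting $R$ is good. Property 1 therefore shows that $g_l\mid\deg_G(S)$ for every $l$-set $S$.

In particular, $|G|\equiv\sum_j n_j|F_j|\pmod{|F|}$ for some integers $0\le n_j<|F|$. Greedily remove from $G$ the edges of $n_j$ copies of each $F_j$, all vertex-disjoint. The remainder satisfies the hypotheses of Theorem A for $F$. Hence $G$ is an edge-disjoint union of good $t$-graphs. This proves Theorems 4 and 1. ∎

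**Proof of Theorem 3.** Here $t=2$, and the argument is the usual analysis of the uncovered graph; compare [4]. The balanced splits covered by a code $\mathcal C$ form a graph with $k^2|\mathcal C|$ edges and all degrees divisible by $k$. In particular $|\mathcal C|\le C^*$. Conversely, by Theorem 4, a graph with $k^2x$ edges and all degrees divisible by $k$ gives a code of size $x$, provided its complement has bounded degree.

Let $r$ be the remainder of $n-1$ modulo $k$. For a code of size $C^*$, the complement must have all degrees congruent to $r$ modulo $k$, and degree sum $n(n-1)-2k^2C^*=nr+ke$. This sum is even.

* If $r>0$, take a graph with $e$ vertices of degree $r+k$ and all others of degree $r$. It exists for large $n$ by the Erdős–Gallai criterion.
* If $r=0$, and $e=0$ or $e>k$, take a $k$-regular graph on $e$ of the vertices.
* If $r=0$ and $1\le e\le k$, no such graph exists, since its degree sum would be at least $k(k+1)$. A $k$-regular graph on $e+2k$ vertices gives a code of size $C^*-1$. ∎

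## 5. Proof of Theorem 2

Put $N=n-t+1$. Order each block of a code $\mathcal C$ in both ways. A pair of type $(u,v-1)$ lies in at most $\lfloor N/a\rfloor$ ordered blocks, since the $a$-sets completing its second part are disjoint. Hence $2K|\mathcal C|\le(n)_{t-1}\,a\lfloor N/a\rfloor$. Type $(u-1,v)$ gives the same inequality with $b$. This proves the upper bound.

For the lower bound, Theorem 3 lets us assume $t\ge3$. Let $D=\operatorname{lcm}(a,b)$. By the definition of admissibility, there is a multiple $Q$ of $D$ such that a $t$-graph is admissible whenever its codegrees are divisible by $D$ and its degrees of smaller sets are divisible by $Q$.

We first build a bounded structure that corrects codegrees at the cost allowed by the upper bound.

**Lemma 12.** Let $0\le N_0<D$, and let $r$ be the larger of its remainders modulo $a$ and $b$. There are a nonempty $(t-1)$-graph $E$, a $t$-graph $R$ and a code living on $R$ such that:

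* every $(t-1)$-subset of an edge of $R$ belongs to $E$;
* $\deg_R(S)\equiv N_0\pmod D$ for all $S\in E$;
* exactly $r\sigma|E|/t$ balanced splits of edges of $R$ are uncovered.

*Proof.* Write the two moduli $a,b$ as $c,c^*$, where $N_0$ has remainder $r$ modulo $c^*$ and remainder $r'\le r$ modulo $c$. Let $L$ be a large multiple of $2K$. Put $\Gamma=\mathbb Z_L\times\mathbb Z_c^t$, with coordinates numbered $0,\dots,t$, and $X_0=[t]\times\Gamma$. Identify transversal $t$-subsets of $X_0$ with points $(z_1,\dots,z_t)\in\Gamma^t$.

For $Z\subseteq[t]$, let $\chi_Z$ be the indicator of the solutions of
$$\sum_{j\ne i}z_j^{(i)}=0\quad(i\in Z),\qquad \sum_{j}z_j^{(i)}=0\quad(i\in\{0,\dots,t\}\setminus Z).$$
Its sum along a line in direction $i\notin Z$ is $1$. Its sum along a line in direction $i\in Z$ is $c$ if $\sum_{j\ne i}z_j^{(i)}=0$, and $0$ otherwise. Consequently its sum over every axis-parallel plane is $|\Gamma|$.

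In a balanced split $P$, define the *modulus* of a point to be $k+1$ minus the size of its part. This is $a$ or $b$. If $P$ splits a transversal set $T$, let $Z(P)\subseteq[t]$ index the points of modulus $c$. Put
$$H(T)=N_0\chi_\emptyset(T),\qquad \ell(P)=r'\chi_\emptyset(T)+(r-r')\chi_{Z(P)}(T),\qquad y(P)=H(T)-\ell(P).$$
All three functions are zero on non-transversal sets.

We extend $y$ to a symmetric system that vanishes on non-transversal pairs. Fix a balanced split of the index set $[t]$, which determines $Z=Z(P)$. The sum of $y$ along a line in direction $i\notin Z$ is $N_0-r$. In direction $i\in Z$ it is $N_0-r'$ or $N_0-r'-(r-r')c$. In every case it is divisible by the modulus of the varying point.

For a transversal pair with $|I|+|J|=t-1$, define $y(I,J)$ as this line sum divided by that modulus. Two kinds of extension are possible only when $t$ is odd and the type is $(u,u)$. Both then have modulus $a$ and give the same line sum, so the definition is consistent.

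For a transversal pair of type $(i,j)$ with $i+j\le t-2$, put
$$y(I,J)=(N_0-r)\,|\Gamma|^{t-1-i-j}\,\frac{(t-i-j)!\,(k)_i(k)_j}{K}\in\mathbb Z .$$
Every plane sum of the top-level values equals $(N_0-r)|\Gamma|$, so the equations (2) hold.

Order $X_0$ so that its $t$ parts are intervals. Then each $y\langle w\rangle$ is an integer multiple of $|\Gamma|^{t-1}/K$, and hence is even. Lemma 8 gives $y\in\Lambda$. So $H$ and $\ell$ admit a weighting $\omega$ as in Lemma 11.

Let $E_0$ consist of the transversal $(t-1)$-subsets of $X_0$. The codegrees of $H$ equal $N_0$ on $E_0$ and vanish elsewhere. Also $\sum\ell=r\sigma|\Gamma|^{t-1}=r\sigma|E_0|/t$.

By Theorem A, the complete $(t-1)$-graph on some set $X$ decomposes into copies of $E_0$. Add up the corresponding copies of $H$, $\ell$ and $\omega$. Now all codegrees of $H$ equal $N_0$, and $\sum\ell=\frac{r\sigma}t\binom{|X|}{t-1}$. Apply Lemma 11 with modulus $D$, and let $E$ consist of all transversal $(t-1)$-subsets of $X\times[m]$. ∎

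The remaining divisibility defects are cheap to remove. As in [6], we correct degrees level by level.

**Lemma 13.** Let $G$ be a $t$-graph on $[n]$ whose codegrees are all $n-O(1)$. Suppose all but $O(n^{t-2})$ of them are divisible by $D$. Then $G$ can be made admissible by deleting a subgraph with $O(n^{t-2})$ edges and maximum codegree $o(n)$.

*Proof.* **Step 1: a sparse form of Lemma 6.** We claim that a null function $z$ on $l$-sets, where $l<t$, is a combination of $O(|\operatorname{supp}z|)$ octahedra, with each $l$-set a face of $O(\sqrt n)$ of them.

Put $s=\lceil n^{1/(2t)}\rceil$. Call $x'$ a *parent* of $x$ if $x'<x$ and $\lfloor x/s\rfloor<x'\le\lfloor x/s\rfloor+2t$. Each $x$ has $\min(x-1,2t)$ parents and is a parent of $O(s)$ points. Chains of parents have bounded length.

In the proof of Lemma 6, at most $2j-2$ points are forbidden for $x_j'$, so we may choose it to be a parent of $x_j$. Every set that appears then arises from a set of $\operatorname{supp}z$ by replacing some points with iterated parents. There are $O(|\operatorname{supp}z|)$ such sets, and each is the largest face of at most one octahedron used. Also, each $l$-set is a face of $O(s^l)=O(\sqrt n)$ of these octahedra. This proves the claim.

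**Step 2: a signed correction.** We construct an integer function $Y$ on $t$-sets such that $G-Y$ has codegrees divisible by $D$ and degrees of smaller sets divisible by $Q$. Its support will have size $O(n^{t-2})$ and maximum codegree $O(\sqrt n)$.

Start with $Y=0$ and treat $l=0,\dots,t-1$ in turn. Let $z$ be $\deg_{G-Y}$ on $l$-sets, taken modulo $Q$ if $l<t-1$ and modulo $D$ if $l=t-1$. The lower levels are already corrected, so $z$ is null. Its support has size $O(n^{t-2})$.

Decompose $z$ by Step 1. For each octahedron, choose independently a uniformly random $(t-l)$-set $V$ disjoint from it. Adjoin $V$ to each face, and add the resulting function to $Y$ with the coefficient of the octahedron. This corrects the degrees of $l$-sets and does not change those of smaller sets.

Suppose a $(t-1)$-set $S$ lies in one of the added $t$-sets. Either $S$ contains a face, which happens for $O(\sqrt n)$ octahedra, or $S$ consists of $V$ and all but one point of a face. In the second case there are $O(n^{3/2})$ candidate octahedra, each with $V\subseteq S$ with probability $O(1/n)$. By Chernoff's bound, some choice keeps all codegrees of the support $O(\sqrt n)$.

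**Step 3: a subgraph with the same residues.** List each $t$-set $T$ exactly $(-Y(T)\bmod Q)$ times. For each entry, we choose a complete $t$-partite $t$-graph with parts of size $Q$ that has $T$ as an edge, and delete all its other edges from $G$.

In this complete $t$-partite $t$-graph, every set of size less than $t$ has degree divisible by $Q$. So the deleted edges have the same degrees as $Y$ modulo $Q$, provided they are distinct edges of $G$.

Process the entries in turn, and stop if a codegree of the deleted graph exceeds $n^{2/3}$. Until then, at least half of the choices of new vertices use only undeleted edges of $G$, apart from $T$. Choose uniformly among these.

Conditionally on the past, the chosen copy contains a given $(t-1)$-set $S$ with probability $O(n^{-|S\setminus T|})$. There are $O(n^{j+1/2})$ entries with $|S\setminus T|=j$, so these bounds sum to $O(\sqrt n)$. By domination by independent trials and Chernoff's bound, with positive probability the process finishes without stopping. ∎

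**Completion of the proof.** Take $E$ and $R$ from Lemma 12 with $N_0\equiv N\pmod D$. There are only $D$ cases, so their sizes are bounded. By Theorem A, there is $n'\le n$ with $n-n'=O(1)$ such that $K_{n'}^{t-1}$ decomposes into copies of $E$.

Place a copy of $R$, with its code, on each copy of $E$. These copies of $R$ are edge-disjoint, and their union has bounded codegree. Let $G$ be the complement of this union in $K_n^t$. Every $(t-1)$-subset of $[n']$ has degree in $G$ congruent to $N-N_0\equiv0\pmod D$.

By Lemma 13 and Theorem 4, deleting $O(n^{t-2})$ edges makes $G$ good. Its code and the codes on the copies of $R$ together form a code, which covers at least
$$\sigma\binom nt-\frac{r\sigma}t\binom n{t-1}-O(n^{t-2})=\frac{\sigma}{t!}(n)_{t-1}(N-r)-O(n^{t-2})$$
balanced splits. Dividing by $2K\sigma/t!$ proves Theorem 2. ∎

**Sharpness of the error term.** By the double count in Section 2, a pair of type $(i,j)\in\mathcal T$ lies in at most $\lfloor\lambda_{ij}\rfloor$ ordered blocks of any code. So if $r=0$ and some $\lambda_{ij}$ with $i+j=t-2$ is not an integer, the error in Theorem 2 is $\Theta(n^{t-2})$. This happens, for example, when $k=d=3$ and $n\equiv1\pmod4$.
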